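# MULTIPLICATIVE FUNCTIONALS, GAUGE TRANSFORMS AND ELLIPTIC BOUNDARY VALUE PROBLEMS

Claude

*Autonomous unpublished manuscript*

We show that every càdlàg additive functional of an arbitrary Borel right process $X$ becomes a semimartingale after the addition of $v(X_t)-v(X_0)$, where $v$ can be taken uniformly small. No integrability, symmetry or variation condition is imposed. The analogous statement holds for multiplicative functionals with values in a Lie group or in the diffeomorphism group of a compact manifold. For divergence form diffusions with measurable coefficients, we obtain all continuous invertible matrix-valued multiplicative functionals: each is a gauge transform of a classical Girsanov–Feynman–Kac functional. We also describe the continuous additive functionals that are even or odd under time reversal, and identify the Dirichlet problem solved by a general multiplicative functional.

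*AMS subject classifications.* Primary 60J55, 60J57; secondary 60G48, 60J40, 31C25, 35J25.

*Key words and phrases.* Additive functional, multiplicative functional, Markov additive process, semimartingale, gauge function, time-reversal, Dirichlet problem.

**1. Introduction.** In 1949, Kac [16] showed that a potential $q$ can be added to the Laplacian by giving each Brownian path the weight $\exp(\int_0^tq(X_s)\,ds)$. Much of the later progress in the probabilistic study of elliptic equations came from finding new weights. Let $A=(a_{ij})$ be a measurable symmetric matrix function on $\mathbb R^n$ that is bounded and uniformly elliptic. Let $X$ be the diffusion generated by $\frac12\nabla\cdot(A\nabla)$, and let $M$ be the martingale part in its Fukushima decomposition. The operator

$$\mathcal G=\tfrac12\nabla\cdot(A\nabla)+\mathbf b\cdot\nabla+q\tag{1.1}$$

corresponds to the Girsanov–Feynman–Kac weight

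$$R_t=\exp\Big(\int_0^t(A^{-1}\mathbf b)(X_s)\,dM_s+\int_0^t\big(q-\tfrac12\mathbf b\cdot A^{-1}\mathbf b\big)(X_s)\,ds\Big).\tag{1.2}$$

Chen and Zhang [3] solved the Dirichlet problem for $\mathcal G-\operatorname{div}(\widehat{\mathbf b}\,\cdot)$ with nondifferentiable $\widehat{\mathbf b}$. Their weight involves the time-reversal operator $r_t$:

$$\begin{aligned}Z_t=\exp\Big(&\int_0^t(A^{-1}\mathbf b)(X_s)\,dM_s+\Big(\int_0^t(A^{-1}\widehat{\mathbf b})(X_s)\,dM_s\Big)\circ r_t\\&+\int_0^t\big(q-\tfrac12(\mathbf b-\widehat{\mathbf b})\cdot A^{-1}(\mathbf b-\widehat{\mathbf b})\big)(X_s)\,ds\Big).\end{aligned}\tag{1.3}$$

The key step in [3] rewrites (1.3) as $e^{v(X_t)-v(X_0)}$ times a weight of type (1.2). There $v$ solves an elliptic equation, $\widehat{\mathbf b}\in L^p$ for some $p>n$, and $A$ is assumed to be close to the identity.

What makes $\mathbf E_x[Z_{\tau_D}f(X_{\tau_D})]$ satisfy a local equation in a domain $D$ is the multiplicative property

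$$Z_{t+s}=Z_t\,(Z_s\circ\theta_t).\tag{1.4}$$

To know how far the probabilistic method can reach, one therefore has to find all solutions of (1.4). For positive $Z$, this is the classical problem of describing all additive functionals of a Markov process.

Several classes of additive functionals are well understood: the increasing ones [19, 23], the martingales [17], the semimartingales [6] and, for Dirichlet forms, those of zero energy or zero quadratic variation [21, 26]. Representations for multidimensional Brownian motion were studied by Skorokhod [24] and Wentzell [27]. Fitzsimmons [8, 9] studied functionals of symmetric processes through their behavior under time reversal. Pinsky [22] gave sufficient conditions for an operator-valued functional of Brownian motion to solve a linear Itô equation. The model for a result without side conditions is due to Tanaka [25].

THEOREM 1.1. *Every continuous real additive functional $C$ of a one-dimensional Brownian motion $X$ has the form*

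$$C_t=v(X_0)-v(X_t)+\int_0^tb(X_s)\,dX_s,$$

*with $v$ continuous and $b$ locally square integrable.*

We know of no such result for a general Markov process. For instance, Çinlar's decomposition [5] of a Markov additive process contains an arbitrary additive functional of the modulating process as one of its terms. Recent work on these processes takes the semimartingale property as a hypothesis; see [18], Section 2.

Our first goal is to settle the general case. Let $X$ be any Borel right process and $Z$ any càdlàg solution of (1.4) with values in a Lie group $G$. We prove in Theorem 3.2 that there is a function $g$, with values in an arbitrarily small neighborhood of the identity, such that

$$g(X_0)^{-1}Z_t\,g(X_t)\quad\text{is a semimartingale.}\tag{1.5}$$

We call the functional in (1.5) a *gauge transform* of $Z$. The function $g$ is defined on the whole state space, and (1.5) holds for all times and all starting points. Thus the only way in which an additive functional can fail to be a semimartingale is through a term $v(X_0)-v(X_t)$. Theorem 3.4 is the analogous result for stochastic flows driven by $X$.

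We allow $Z$ to carry randomness of its own, so Markov additive processes are included. When the state space is a single point, (1.5) is the semimartingale property of Lévy processes in groups, which underlies the theorems of Hunt [14] and Baxendale [1]. When $X$ is uniform motion, it is the centering theorem for processes with independent increments; see [15], Theorem II.5.1, and [7].

Our second goal is to answer the question about weights. For the divergence form diffusion, Theorem 4.2 shows that *every* positive continuous multiplicative functional is a gauge transform of (1.2), with Borel functions $\mathbf b$ and $q$. The same holds for invertible matrix-valued functionals, with (1.1) replaced by an elliptic system. So the reduction of (1.3) to (1.2) in [3] is an instance of a general fact, which needs no further condition on $A$. Since (1.4) is preserved under limits, no approximation or renormalization that converges on path space to a continuous invertible weight can lead outside this class.

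Here is the idea of the proof. An average of $Z$ over the future, such as $\mathbf E_x\int_0^\infty\lambda e^{-\lambda s}Z_s\,ds$, turns $Z$ into a semimartingale whenever it is finite and invertible. This device is familiar from the martingale approximation of Gordin [12] and the transformation of Zvonkin [28], and the average is a gauge function in the sense of [4]. In general it does not exist. We measure the future oscillation of $Z$ by excessive functions, and use them twice. Stopping on their level sets gives finite local averages, by an iteration of Khasminskii's type. They also provide a partition of unity consisting of semimartingales, with which the local averages are glued together.

Section 2 carries out this construction for representations on a Hilbert space. Section 3 applies it to Lie groups and flows. Section 4 treats divergence form diffusions. There we also show that every positive continuous functional that is invariant under time reversal equals (1.3) with $\mathbf b=\widehat{\mathbf b}$, with no gauge transform. In Section 5 we prove that, for any continuous invertible matrix functional with finite gauge, $\mathbf E_x[Z_{\tau_D}f(X_{\tau_D})]$ is the unique solution of the corresponding Dirichlet problem.

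We follow [23] for right processes and [11] for Dirichlet forms. The abbreviation q.e. means "outside a set of zero capacity."

**2. Construction of the gauge.** In this section and the next, $X=\{X_t,\mathcal F_t,\theta_t,\mathbf P_x\}$ is a Borel right process on $E$, with semigroup $P_t$ and resolvent $U^\alpha$. A cemetery, if there is one, counts as a point of $E$. The filtration is right continuous and augmented. It may be larger than the one generated by $X$, provided that for every bounded $\mathcal F_\infty$-measurable $\Phi$ the function $x\mapsto\mathbf E_x\Phi$ is universally measurable and

$$\mathbf E_x[\Phi\circ\theta_T\mid\mathcal F_T]=\mathbf E_{X_T}\Phi\qquad\text{on }\{T<\infty\}$$

for every stopping time $T$. The words "a.s." and "semimartingale" refer to every $\mathbf P_x$. Recall that $\alpha$-excessive functions are nearly Borel, and that $f(X)$ is optional up to indistinguishability when $f$ is nearly Borel. If $p$ is finite and $1$-excessive, then $e^{-t}p(X_t)$ is a càdlàg supermartingale.

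Let $G$ be a Polish group with identity $e$ and a compatible left-invariant metric $d$. A *multiplicative functional* (MF) is an adapted, a.s. càdlàg, $G$-valued process $Z$ with $Z_0=e$ such that a.s. (1.4) holds for all $s,t\ge0$. A Markov additive process $(X,Z)$ fits this definition: on its path space, let $\theta_t$ send $(X,Z)$ to $(X_{t+\cdot},Z_t^{-1}Z_{t+\cdot})$.

We use three standard properties of a semimartingale $Y$ with values in a separable Hilbert space; see [20].

(S1) The product of $Y$ with a real semimartingale is a semimartingale. So is $\mathbf 1_{[T,\infty)}\Lambda Y$, if $T$ is a stopping time and $\Lambda$ is an $\mathcal F_T$-measurable bounded operator.

(S2) If $F$ is a smooth Hilbert-valued map on an open set containing all $Y_t$ and $Y_{t-}$, then $F(Y)$ is a semimartingale.

(S3) Let $T_j\uparrow\infty$ be stopping times. A process that agrees with some semimartingale on each $[0,T_j)$ is a semimartingale.

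Let $\pi$ be a strongly continuous representation of $G$ by bounded operators on a separable real Hilbert space $H$. It need not be unitary. Fix $\varphi\in H$ and $\delta>0$. By the uniform boundedness principle, there are $\eta>0$ and $\kappa\ge1$ such that

$$\|\pi(z)\|\le\kappa\quad\text{and}\quad\|\pi(z)\varphi-\varphi\|\le\delta/2\qquad\text{when }d(e,z)\le2\eta.\tag{2.1}$$

Choose $\varepsilon>0$ so small that

$$4\varepsilon\kappa^2\le1\quad\text{and}\quad\sum_{j\ge1}(2\varepsilon)^j(\kappa^{j+1}+1)\|\varphi\|\le\delta/2.\tag{2.2}$$

In the next two lemmas, $Z$ is an MF satisfying

$$d(Z_{t-},Z_t)\le\eta/2\qquad\text{for all }t>0,\tag{2.3}$$

and $S:=\inf\{t:d(e,Z_t)>\eta\}$. Note that $S>0$ a.s. We call finite $1$-excessive functions $p_k$ a *control sequence* if $p_k\downarrow0$ pointwise and there are numbers $t_k>0$ with

$$\mathbf P_x(S<t_k)\le p_k(x)\qquad\text{for all }x\in E.\tag{2.4}$$

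LEMMA 2.1. *There is a control sequence with $p_k\le1$.*

PROOF. Define

$$\sigma_k:=\inf\{s>0:d(Z_s,Z_{s'})>\eta\text{ for some }s'\in(s,s+1/k)\},\qquad p_k(x):=\mathbf E_x[e^{-\sigma_k}].$$

By right continuity we may restrict $s$ and $s'$ to the rationals, so $\sigma_k$ is measurable. By (1.4) and the left invariance of $d$, the time $t+\sigma_k\circ\theta_t$ is the same infimum taken over $s>t$. It decreases to $\sigma_k$ as $t\downarrow0$. Hence $e^{-t}P_tp_k\uparrow p_k$, so $p_k$ is $1$-excessive.

The times $\sigma_k$ increase with $k$. If they stayed bounded along a path, there would be bounded sequences $s_k<s_k'$ with $s_k'-s_k\to0$ and $d(Z_{s_k},Z_{s'_k})>\eta$. At a limit point of $\{s_k\}$ the path would have a jump of size at least $\eta$, contrary to (2.3). So $\sigma_k\uparrow\infty$ a.s. and $p_k\downarrow0$.

Finally, if $S<1/k$, then $d(e,Z_{s'})>\eta$ for some $s'\in(0,1/k)$. In that case $d(Z_s,Z_{s'})>\eta$ for all small $s$, so $\sigma_k=0$. This gives (2.4) with $t_k=1/k$. $\square$

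Now take any control sequence. Choose $\lambda_k>0$ with $e^{-\lambda_kt_k}\le\varepsilon$, and put

$$\tau_k:=\inf\{t\ge0:p_k(X_t)>\varepsilon\},\qquad\Xi_k:=\int_0^\infty\lambda_ke^{-\lambda_ks}\,\pi(Z_{s\wedge\tau_k})\varphi\,ds.$$

The following lemma is a local gauge theorem. It needs no condition of Kato type.

LEMMA 2.2. *The function $\gamma_k(x):=\mathbf E_x[\Xi_k]$ is well defined and nearly Borel, and $\|\gamma_k-\varphi\|\le\delta$ on $E$. If $T$ is a stopping time and $T':=T+\tau_k\circ\theta_T$, then $\mathbf 1_{[T,T')}(t)\,\pi(Z_t)\gamma_k(X_t)$ is a semimartingale.*

PROOF. We drop the index $k$ from $\tau_k,\lambda_k,\Xi_k$ and $\gamma_k$. If $p_k(x)>\varepsilon$, then $\tau=0<S$ under $\mathbf P_x$. Otherwise (2.4) gives $\mathbf E_x[e^{-\lambda S}]\le\varepsilon+e^{-\lambda t_k}$. In both cases,

$$\mathbf E_x[e^{-\lambda S};S\le\tau]\le2\varepsilon.$$

Let $S_0:=0$ and $S_{j+1}:=S_j+S\circ\theta_{S_j}$. Since $Z$ has left limits, $S_j\uparrow\infty$. When $S_j$ is finite and $S_j\le\tau$, we have $\tau=S_j+\tau\circ\theta_{S_j}$. Induction and the strong Markov property therefore give

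$$\mathbf E_x\int_0^\infty\lambda e^{-\lambda s}\mathbf 1_{\{S_j\le s\wedge\tau\}}\,ds=\mathbf E_x[e^{-\lambda S_j};S_j\le\tau]\le(2\varepsilon)^j.\tag{2.5}$$

By (2.3), $d(Z_{S_j},Z_t)\le2\eta$ for $S_j\le t\le S_{j+1}$. Thus $\|\pi(Z_t)\|\le\kappa^{j+1}$ for such $t$. Split the integral defining $\Xi$ according to the interval $[S_j,S_{j+1})$ that contains $s\wedge\tau$. By (2.1), (2.2), (2.5) and Jensen's inequality, it converges absolutely a.s., and

$$\mathbf E_x\|\Xi-\varphi\|\le\delta,\qquad\mathbf E_x\|\Xi\|^2\le\sum_{j\ge0}(2\varepsilon)^j\kappa^{2j+2}\|\varphi\|^2\le2\kappa^2\|\varphi\|^2.\tag{2.6}$$

This proves the bound on $\gamma$.

For finite $t\in[T,T']$ we have $t+\tau\circ\theta_t=T'$. So (1.4) yields

$$\Xi\circ\theta_T=\int_T^t\lambda e^{-\lambda(s-T)}\pi(Z_T^{-1}Z_s)\varphi\,ds+e^{-\lambda(t-T)}\pi(Z_T^{-1}Z_t)\,(\Xi\circ\theta_t).\tag{2.7}$$

We claim that $\Xi\circ\theta_t\to\Xi$ a.s. as $t\downarrow0$. On $\{\tau>0\}$ this follows from (2.7) with $T=0$. On $\{\tau=0\}$, the right continuity of $p_k(X)$ gives $t+\tau\circ\theta_t\to0$, and so $\Xi\circ\theta_t\to\varphi=\Xi$. By (2.6), the variables $\Xi\circ\theta_t$ are bounded in $L^2$. Hence $P_t\gamma\to\gamma$ pointwise, and $\gamma=\lim_{\alpha\to\infty}\alpha U^\alpha\gamma$. Each coordinate of $U^\alpha\gamma$ is a difference of bounded $\alpha$-excessive functions, so $\gamma$ is nearly Borel.

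Let $L$ be the càdlàg square integrable martingale $L_t:=\mathbf E_x[\mathbf 1_{\{T<\infty\}}\Xi\circ\theta_T\mid\mathcal F_t]$. We claim that $\mathbf P_x$-a.s., for all finite $t\in[T,T']$,

$$\pi(Z_t)\gamma(X_t)=e^{\lambda(t-T)}\Big(\pi(Z_T)L_t-\int_T^t\lambda e^{-\lambda(s-T)}\pi(Z_s)\varphi\,ds\Big).\tag{2.8}$$

Indeed, let $\sigma$ be a finite stopping time. Put $t=\sigma$ in (2.7) and condition on $\mathcal F_\sigma$. This gives (2.8) at time $\sigma$ on the event $\{T\le\sigma\le T'\}$. Both sides of (2.8) are optional, so the section theorem proves the claim. The last assertion of the lemma follows from (2.8) and (S1). $\square$

We can now glue the local gauges together and remove the restriction on the jumps.

THEOREM 2.3. *Let $Z$ be any $G$-valued MF. For every $\varphi\in H$ and $\delta>0$, there is a nearly Borel function $\gamma:E\to H$ such that $\|\gamma-\varphi\|\le\delta$ on $E$ and $\pi(Z_t)\gamma(X_t)$ is an $H$-valued semimartingale.*

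PROOF. Assume first that (2.3) holds, and fix a control sequence. Take a smooth function $\psi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\varepsilon/4]$ and $0$ on $[\varepsilon/2,\infty)$. Define

$$\chi_k:=\psi(p_k)\prod_{i<k}(1-\psi(p_i)),\qquad\gamma:=\sum_{k\ge1}\chi_k\gamma_k.\tag{2.9}$$

Since $p_k\downarrow0$, only finitely many $\chi_k$ are nonzero at each point, and their sum is $1$. Thus $\|\gamma-\varphi\|\le\delta$. Each $\chi_k(X)$ is a semimartingale, because each $p_i(X)$ is.

Fix $k$, let $T_0':=0$, and define for $j\ge1$

$$T_j:=\inf\{t\ge T'_{j-1}:p_k(X_t)<\varepsilon/2\},\qquad T_j':=T_j+\tau_k\circ\theta_{T_j}.$$

The càdlàg process $p_k(X)$ crosses $[\varepsilon/2,\varepsilon]$ finitely often in bounded time, so $T_j\uparrow\infty$. Outside $\bigcup_j[T_j,T_j')$ we have $p_k(X)\ge\varepsilon/2$, and hence $\chi_k(X)=0$. Therefore

$$\chi_k(X)\,\pi(Z)\gamma_k(X)=\chi_k(X)\sum_{j\ge1}\mathbf 1_{[T_j,T_j')}\,\pi(Z)\gamma_k(X).\tag{2.10}$$

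This is a semimartingale by Lemma 2.2, (S1) and (S3).

Let $\rho_l:=\inf\{t:p_l(X_t)>\varepsilon/4\}$. These stopping times increase with $l$, and the maximal inequality for supermartingales gives

$$\mathbf P_x(\rho_l<t)\le4\varepsilon^{-1}e^tp_l(x)\to0\qquad\text{as }l\to\infty.$$

On $[0,\rho_l)$ we have $\psi(p_l(X))=1$, so $\chi_k(X)=0$ for all $k>l$. On this interval, $\pi(Z)\gamma(X)$ is the sum of the first $l$ processes (2.10). By (S3) it is a semimartingale.

For general $Z$, let $J_1<J_2<\cdots$ be the times at which (2.3) fails. They tend to infinity. Delete these jumps by setting $Z'_t:=Z_t$ for $t<J_1$ and

$$Z'_t:=Z'_{J_i-}Z_{J_i}^{-1}Z_t\qquad\text{for }J_i\le t<J_{i+1}.$$

The increment $(Z'_s)^{-1}Z'_t$ is the ordered product of the increments of $Z$ over the pieces into which the large jumps cut $[s,t]$. It follows that $Z'$ is an MF, and it satisfies (2.3). Let $\gamma$ be the function constructed for $Z'$. The adapted process $Z_t(Z'_t)^{-1}$ is constant between consecutive times $J_i$. So

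$$\pi(Z_t)\gamma(X_t)=\pi\big(Z_t(Z'_t)^{-1}\big)\,\pi(Z'_t)\gamma(X_t)$$

is a semimartingale by (S1) and (S3). $\square$

**3. Lie groups and stochastic flows.** To return from $H$ to the group, we project onto an orbit. Averaging followed by projection is a standard method in the study of group actions; compare [13].

Let $G$ be a second countable Lie group, not necessarily connected or linear. Let $\pi$ be its left regular representation on $H=L^2(G)$. Choose a compact neighborhood $K$ of $e$ such that $KK^{-1}$ contains no nontrivial subgroup, and a smooth function $\varphi\ne0$ supported in $K$.

LEMMA 3.1. *For some $\delta_0>0$ there is a smooth map $\Pi$ from $\mathcal U:=\{h\in H:\operatorname{dist}(h,\pi(G)\varphi)<\delta_0\}$ to $G$ such that $\Pi(\varphi)=e$ and*

$$\Pi(\pi(z)h)=z\,\Pi(h)\qquad\text{for }z\in G,\ h\in\mathcal U.$$

PROOF. For $z\notin KK^{-1}$, the functions $\pi(z)\varphi$ and $\varphi$ have disjoint supports. Hence the stabilizer of $\varphi$ is trivial. Moreover, the sets $K_a:=\{z:\|\pi(z)\varphi-\varphi\|\le a\}$ are compact for small $a$, and they decrease to $\{e\}$ as $a\downarrow0$.

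Let $\{\xi_i\}$ be a basis of the Lie algebra and $\varphi_i:=d\pi(\xi_i)\varphi$. The $\varphi_i$ are linearly independent, since otherwise a one-parameter subgroup would fix $\varphi$. Any minimizer of $z\mapsto\|h-\pi(z)\varphi\|$ solves

$$\langle h,\pi(z)\varphi_i\rangle=0\qquad\text{for all }i.\tag{3.1}$$

The operators $d\pi(\xi_i)$ are skew-symmetric. So $(z,h)=(e,\varphi)$ solves (3.1), and the derivative in $z$ at this point is the invertible matrix $(-\langle\varphi_j,\varphi_i\rangle)$. By the implicit function theorem, there is a neighborhood $W_0$ of $e$ in which (3.1) has exactly one solution for each $h$ near $\varphi$, and this solution is smooth in $h$.

Take $\delta_0$ so small that this applies when $\|h-\varphi\|<\delta_0$, and that $K_{2\delta_0}$ is a compact subset of $W_0$. For such $h$, a minimizer exists and every minimizer lies in $K_{2\delta_0}$. The minimizer is thus unique and smooth in $h$. The operators $\pi(z)$ are isometries that preserve the orbit, so the same is true on all of $\mathcal U$. Let $\Pi(h)$ be this minimizer. $\square$

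A càdlàg $G$-valued process is a semimartingale if every smooth real function of it is one. The following is the main theorem of the paper.

THEOREM 3.2. *Let $X$ be a Borel right process, $G$ a Lie group, $Z$ a $G$-valued MF and $W$ a neighborhood of $e$. There is a nearly Borel function $g:E\to W$ such that $g(X)$ is a.s. càdlàg and the MF*

$$R_t:=g(X_0)^{-1}Z_t\,g(X_t)$$

*is a semimartingale under $\mathbf P_x$ for every $x\in E$.*

PROOF. Choose $\delta<\delta_0$ such that $\Pi(h)\in W$ when $\|h-\varphi\|\le\delta$. Take $\gamma$ from Theorem 2.3, and let $g:=\Pi(\gamma)$. The semimartingale $Y_t:=\pi(Z_t)\gamma(X_t)$ and its left limits stay within distance $\delta$ of $\pi(G)\varphi$. By Lemma 3.1,

$$Z_t\,g(X_t)=\Pi(Y_t),$$

which is a semimartingale by (S2). Under $\mathbf P_x$ the factor $g(X_0)^{-1}$ is constant. Finally, $g(X_t)=Z_t^{-1}\Pi(Y_t)$ is càdlàg. $\square$

The case $G=\mathbb R^l$ reads as follows.

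COROLLARY 3.3. *Let $C$ be a càdlàg $\mathbb R^l$-valued additive functional of $X$, or the additive component of a Markov additive process modulated by $X$. For every $\delta>0$ there is a nearly Borel function $v$ with $|v|\le\delta$ such that $C_t+v(X_t)-v(X_0)$ is a semimartingale. In particular, $C$ stays for all time within $2\delta$ of an additive semimartingale.*

Next, let $\mathcal M\subset\mathbb R^l$ be a compact smooth manifold without boundary. A *flow driven by $X$* is an adapted càdlàg process $Z$ in the group of smooth diffeomorphisms of $\mathcal M$, with the $C^\infty$ topology, such that $Z_0$ is the identity and a.s.

$$Z_{t+s}(\omega)=Z_s(\theta_t\omega)\circ Z_t(\omega)\qquad\text{for all }s,t\ge0.$$

Differential equations with smooth vector fields driven by Markovian rough paths [10] provide examples. The next theorem says that every such flow admits a transformation of Zvonkin's type.

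THEOREM 3.4. *Let $Z$ be a flow driven by $X$, and let $r\ge1$ and $k>r+\frac12\dim\mathcal M$ be integers. There is a nearly Borel family $\{g(x),x\in E\}$ of $C^r$ diffeomorphisms of $\mathcal M$ such that $g(X_t)\circ Z_t$ is a semimartingale in the Sobolev space $W^{k,2}(\mathcal M;\mathbb R^l)\subset C^r$. The family can be chosen inside any given $C^r$ neighborhood of the identity.*

PROOF. Let $G$ be the diffeomorphism group with the product $zz':=z'\circ z$. It is a Polish group, and $Z$ is a $G$-valued MF. The formula $\pi(z)h:=h\circ z$ defines a strongly continuous representation on $H=W^{k,2}(\mathcal M;\mathbb R^l)$. Apply Theorem 2.3 with $\varphi$ the inclusion of $\mathcal M$ in $\mathbb R^l$.

Let $P:\mathbb R^l\to\mathbb R^l$ be a smooth compactly supported map that agrees near $\mathcal M$ with the nearest point projection. Since $k>\frac12\dim\mathcal M$, the map $h\mapsto P\circ h$ is smooth from $H$ to $H$. For small $\delta$, the Sobolev embedding shows that $g(x):=P\circ\gamma(x)$ maps $\mathcal M$ into itself and is $C^r$-close to the identity, uniformly in $x$. It is therefore a diffeomorphism. By (S2),

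$$g(X_t)\circ Z_t=P\circ\big(\pi(Z_t)\gamma(X_t)\big)$$

is a semimartingale. $\square$

REMARK 3.5. The gauge cannot be omitted. If $X$ is a one-dimensional Brownian motion and $v$ is continuous and nowhere differentiable, then $v(X_t)-v(X_0)$ is not a semimartingale [6]. If $g_1$ and $g_2$ both satisfy the conclusion of Theorem 3.2, then $(g_1^{-1}g_2)(X_t)=(Z_tg_1(X_t))^{-1}Z_tg_2(X_t)$ is a semimartingale. Thus $R$ is determined by $Z$ up to gauge transforms by semimartingale functions.

**4. Divergence form diffusions and time-reversal.** From now on, $X$ is the diffusion associated with

$$\mathcal E(u,v)=\frac12\int_{\mathbb R^n}A\nabla u\cdot\nabla v\,dx,\qquad u,v\in W^{1,2}(\mathbb R^n),$$

on the canonical path space with its augmented natural filtration. As in [11], an MF may have an exceptional set. It is then an MF of the restriction of $X$ to $E=\mathbb R^n\setminus\mathcal N$, where $\mathcal N$ is a Borel properly exceptional set, and Section 2 applies to this restriction. We enlarge $\mathcal N$ when necessary. We use the existence of a transition density and the following known facts.

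(D1) A function is quasi-continuous if and only if it is finely continuous q.e. Such a function is a.s. continuous along the paths of $X$, for q.e. starting point ([11], Sections 4.2 and 4.6).

(D2) For $v\in W^{1,2}(\mathbb R^n)$ we have $v(X_t)-v(X_0)=\int_0^t\nabla v(X_s)\,dM_s+N_t^v$, where $N^v$ has zero energy and $\langle M^i,M^j\rangle_t=\int_0^ta_{ij}(X_s)\,ds$. For q.e. $x$, every $\mathbf P_x$-local martingale is a constant plus a stochastic integral with respect to $M$ ([11], Chapter 5, and [17]).

(D3) For a right process, stochastic integrals can be defined independently of the starting point, and they commute with the shifts. The martingale part, the finite variation part and the brackets of continuous additive semimartingales are additive. An absolutely continuous additive functional has the form $\int_0^tf(X_s)\,ds$ ([6], Section 3).

By an *Itô process* we mean the sum of a continuous local martingale and an adapted absolutely continuous process. By (D2), smooth functions of Itô processes are Itô processes. To obtain a gauge transform of this kind, we need a better control sequence. Fix a probability measure $\nu$ on $\mathbb R^n$ with a strictly positive density.

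LEMMA 4.1. *Let $p$ be a bounded $1$-excessive function on $E$ with $\nu(p)<a$. There is $f\ge0$ such that $p\le U^1f$ on $E$ and $\nu(U^1f)<2a$.*

PROOF. For bounded $1$-excessive $h$, the functions $h^\alpha:=\alpha U^{\alpha+1}h$ increase to $h$ as $\alpha\to\infty$. By the resolvent equation, $h^\alpha=U^1(\alpha(h-h^\alpha))$. The function

$$\widetilde h^\alpha(x):=\mathbf E_x\Big[\sup_{t>0}e^{-t}(h-h^\alpha)(X_t)\Big]$$

is bounded and $1$-excessive, and $h\le h^\alpha+\widetilde h^\alpha$. By (D1) and Dini's theorem, the supremum tends to zero $\mathbf P_\nu$-a.s. Hence $\nu(\widetilde h^\alpha)\to0$.

Start from $h_0:=p$ and define $h_{j+1}:=\widetilde h_j^{\alpha_j}$, with $\alpha_j$ so large that $\nu(h_{j+1})<2^{-j-1}a$. The sum $\sum_{j\ge0}h_j^{\alpha_j}$ has the form $U^1f$ with $f\ge0$, and $\nu(U^1f)<2a$. Since $p\le U^1f+h_j$ for every $j$, we have $p\le U^1f$ a.e. Applying $\alpha U^{\alpha+1}$ and letting $\alpha\to\infty$ gives the inequality everywhere on $E$. $\square$

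THEOREM 4.2. *Let $Z$ be a continuous MF of $X$ with values in the invertible $\ell\times\ell$ matrices, and let $0<\delta<1$. There are Borel matrix functions $B_1,\dots,B_n,Q$ and a quasi-continuous matrix function $g$ with $\|g-I\|\le\delta$ such that the following holds for q.e. $x$, $\mathbf P_x$-a.s., for all $t\ge0$. The integral $\int_0^t(|B|^2+|Q|)(X_s)\,ds$ is finite, and*

$$Z_t=g(X_0)\,R_t\,g(X_t)^{-1},\tag{4.1}$$

*where $R$ is the solution of*

$$dR_t=R_t\Big(\sum_{i,j=1}^n\big((A^{-1})_{ij}B_j\big)(X_t)\,dM_t^i+Q(X_t)\,dt\Big),\qquad R_0=I.\tag{4.2}$$

*For $\ell=1$, the functional $R$ is (1.2) with $\mathbf b=B$ and $q=Q$.*

PROOF. Let $H$ be the space of $\ell\times\ell$ matrices with the Hilbert–Schmidt norm, $\pi(z)h:=zh$ and $\varphi:=I$. Take a control sequence from Lemma 2.1. Passing to a subsequence, we may assume that $\nu(p_k)<2^{-k}$. Lemma 4.1 gives potentials $U^1f_k\ge p_k$ with $\nu(U^1f_k)<2^{1-k}$. Put $\bar f_k:=\sum_{j\ge k}f_j$ and $\bar p_k:=U^1\bar f_k$.

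The $1$-excessive function $\bar p_1$ is finite a.e., hence q.e. After enlarging $\mathcal N$, it is finite on $E$, and $\{\bar p_k\}$ is a control sequence. Each $\bar p_k(X)$ is an Itô process, because

$$e^{-t}\bar p_k(X_t)+\int_0^te^{-s}\bar f_k(X_s)\,ds$$

is a martingale.

Let $g$ be the function (2.9) built from $\{\bar p_k\}$. It is invertible since $\delta<1$. Each $\chi_k(X)$ is an Itô process. It vanishes outside the intervals $[T_j,T_j']$, and by continuity also at their endpoints other than time $0$. On each of these intervals, $Z\gamma_k(X)$ has the increments of an Itô process, by (2.8) and (D2). So the processes (2.10) are Itô processes, and hence so is $Zg(X)$. In particular $g(X)$ is continuous, and $g$ is quasi-continuous by (D1).

Define $R$ by (4.1), and let $Y_t:=\int_0^tR_s^{-1}\,dR_s$. Since $R$ is multiplicative, (D3) shows that $Y$ is an additive Itô process. By (D3) again, its finite variation part is $\int_0^tQ(X_s)\,ds$ and $\langle Y,M^i\rangle_t=\int_0^tB_i(X_s)\,ds$ for some matrix functions $Q$ and $B_i$. They can be taken Borel, because $X$ spends no time in Lebesgue null sets.

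By (D2), the martingale part of $Y$ is $\sum_j\int_0^tH_s^j\,dM_s^j$, with $H^j$ locally square integrable in time. Taking the bracket with $M^i$ gives $\sum_ja_{ij}(X_s)H_s^j=B_i(X_s)$ for a.e. $s$. This proves the integrability assertion, and $dR=R\,dY$ is (4.2). $\square$

Let $m$ be Lebesgue measure. The operator $r_t$ preserves $\mathbf P_m$ on $\sigma(X_s,s\le t)$, so $\Phi\circ r_t$ is defined $\mathbf P_m$-a.e. for every $\mathcal F_t$-measurable $\Phi$. Following Fitzsimmons [8], an additive functional $C$ is *even* if $C_t\circ r_t=C_t$, and *odd* if $C_t\circ r_t=-C_t$, $\mathbf P_m$-a.e. for each $t$.

COROLLARY 4.3. *Let $C$ be a continuous real additive functional of $X$, and let $\delta>0$. There are Borel functions $\mathbf b,q$ and a quasi-continuous function $v$ with $|v|\le\delta$ such that, for q.e. starting point, $|\mathbf b|^2+|q|$ is a.s. locally integrable along the path and*

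$$C_t=\widehat M_t+\int_0^tq(X_s)\,ds+v(X_0)-v(X_t),\qquad\widehat M_t:=\int_0^t(A^{-1}\mathbf b)(X_s)\,dM_s.\tag{4.3}$$

*Moreover, the following identities hold $\mathbf P_m$-a.e. for each $t$.*

(i) *If $C$ is even, then $C_t=\frac12(\widehat M_t+\widehat M_t\circ r_t)+\int_0^tq(X_s)\,ds$. That is, $e^{C}$ is the functional (1.3) with both vector fields equal to $\mathbf b/2$.*

(ii) *If $C$ is odd, then $C_t=\frac12(\widehat M_t-\widehat M_t\circ r_t)+v(X_0)-v(X_t)$.*

PROOF. Apply Theorem 4.2 to $Z=e^C$, with $g$ close enough to $1$. Taking logarithms gives (4.3) with $v=\log g$, $\mathbf b=B$ and $q=Q-\frac12B\cdot A^{-1}B$. Reversing (4.3), we get

$$C_t\circ r_t=\widehat M_t\circ r_t+\int_0^tq(X_s)\,ds-v(X_0)+v(X_t).$$

Add this to (4.3) for (i), and subtract it for (ii). $\square$

For $\widehat{\mathbf b}\in L^2(\mathbb R^n)$, the reversed integral in (1.3) has a version that is a continuous additive functional [2, 3]. So (4.3) eliminates $r_t$ from (1.3) for every such $\widehat{\mathbf b}$ and every $A$, with a function $v$ that is bounded and arbitrarily small.

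**5. The Dirichlet problem for a general multiplicative functional.** Let $Z,g,B,Q$ and $R$ be as in Theorem 4.2. Formula (4.1) attaches to $Z$ the operator

$$\mathcal L=g\,\mathcal G\,g^{-1},\qquad\mathcal Gw:=\tfrac12\nabla\cdot(A\nabla w)+B\cdot\nabla w+Qw,$$

acting on $\mathbb R^\ell$-valued functions. Here $B\cdot\nabla w:=\sum_iB_i\partial_iw$. We now show that $Z$ solves the Dirichlet problem for $\mathcal L$.

Let $D$ be a bounded connected open set and $\tau:=\tau_D=\inf\{t\ge0:X_t\notin D\}$. The coefficients need not be locally integrable, so we localize on quasi-open sets. An *exhaustion* is an increasing sequence of quasi-open sets $O_k$, each relatively compact in $D$, whose union is $D$ q.e. For q.e. starting point in $D$, we then have $\tau_{O_k}<\tau$ and $\tau_{O_k}\uparrow\tau$ a.s. Let $W_0^{1,2}(O)$ consist of the functions in $W^{1,2}(\mathbb R^n)$ that vanish q.e. outside $O$.

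A quasi-continuous function $u$ on $D$ is a *weak solution* of $\mathcal Lu=0$ if every set $O$ in some exhaustion has the following three properties.

(a) $|B|^2+|Q|\in L^1(O)$.

(b) The function $w:=g^{-1}u$ agrees q.e. on $O$ with a bounded $w_O\in W^{1,2}(\mathbb R^n;\mathbb R^\ell)$.

(c) $\mathcal E(w_O,\phi)=\int_O(B\cdot\nabla w_O+Qw_O)\phi\,dx$ for every bounded $\phi\in W_0^{1,2}(O)$.

Suppose that (a) and (b) hold. By [11], Theorem 5.4.2, in the localized form stated in [26], Theorem 2.1, property (c) is equivalent to

$$N_t^{w_O}=-\int_0^t(B\cdot\nabla w_O+Qw_O)(X_s)\,ds\qquad\text{for }t<\tau_O,\tag{5.1}$$

$\mathbf P_x$-a.s. for q.e. $x$. It is enough to check (5.1) for a.e. $x$: apply it after a time $s>0$, using the transition density, and let $s\downarrow0$. Also, if $N^{w_O}$ has finite variation up to $\tau_O$, then Itô's formula, (D2) and (4.2) show that

$$R_tw(X_t)-\int_0^tR_s\Big(dN_s^{w_O}+(B\cdot\nabla w_O+Qw_O)(X_s)\,ds\Big),\tag{5.2}$$

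stopped at $\tau_O$, is a local martingale.

THEOREM 5.1. *Suppose that $\Gamma(x):=\mathbf E_x\|Z_\tau\|$ is finite at one point $x_0\in D\setminus\mathcal N$. Then $\Gamma<\infty$ q.e. on $D$. For every bounded Borel function $f:\partial D\to\mathbb R^\ell$,*

$$u(x):=\mathbf E_x[Z_\tau f(X_\tau)]\tag{5.3}$$

*is, up to q.e. equality, the unique function on $D$ with the following properties.*

(i) *$u$ is a weak solution of $\mathcal Lu=0$.*

(ii) *For q.e. $x\in D$, $u(X_t)\to f(X_\tau)$ as $t\uparrow\tau$, $\mathbf P_x$-a.s.*

(iii) *For some constant $c$ and q.e. $x\in D$, $|\xi u(x)|\le c\,\mathbf E_x|\xi Z_\tau|$ for all row vectors $\xi$.*

PROOF. If $\Phi$ is bounded and continuous and $h$ is bounded and Borel, then $F(x):=\mathbf E_x[\Phi(Z_\tau)h(X_\tau)]$ satisfies $F=\lim_{t\downarrow0}P_tF$ on $D\setminus\mathcal N$. As in Lemma 2.2, $F$ is nearly Borel there. By truncation, so is $\Gamma$, and so is $u$ on $\{\Gamma<\infty\}$.

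Suppose that $\{\Gamma=\infty\}$ has positive capacity. Since $D$ is connected, this set is hit before $\tau$ with positive $\mathbf P_{x_0}$-probability. By the section theorem there is a stopping time $T$ with $\mathbf P_{x_0}(T<\tau,\Gamma(X_T)=\infty)>0$. Then

$$\Gamma(x_0)\ge\mathbf E_{x_0}\big[\|Z_T^{-1}\|^{-1}\,\Gamma(X_T);T<\tau\big]=\infty,$$

a contradiction. Hence $\Gamma<\infty$ q.e.

Property (iii) holds for (5.3) with $c=\|f\|_\infty$. Set $u:=f$ on $\partial D$. By the strong Markov property and the section theorem, for q.e. $x$,

$$Z_{t\wedge\tau}\,u(X_{t\wedge\tau})=\mathbf E_x[Z_\tau f(X_\tau)\mid\mathcal F_t],\qquad t\ge0.$$

This martingale is continuous by (D2). So (ii) holds, and $u$ is quasi-continuous on $D$. With $w=g^{-1}u$, the process $R_{t\wedge\tau}w(X_{t\wedge\tau})$ is a martingale. Hence $w(X_{t\wedge\tau})$ is a continuous semimartingale.

We next construct an exhaustion satisfying (a) and (b). Let $V$ be the finite variation part of $w(X_{t\wedge\tau})$. It is additive, by (D3) applied to the process stopped at $\tau$. Let $K_t$ be the total variation of $V$ on $[0,t]$ plus $\int_0^{t\wedge\tau}(|B|^2+|Q|)(X_s)\,ds$, and let

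$$\beta(x):=\mathbf E_x\int_0^\tau e^{-K_t}\,dt.$$

Then $\beta>0$ q.e. on $D$. The function $\mathbf E_x\tau-\beta(x)$ is excessive for $X$ killed at $\tau$, so $\beta$ is quasi-continuous. The Markov property and Fubini's theorem give

$$\mathbf E_x\int_0^\tau\beta(X_t)\,dK_t=\mathbf E_x\tau-\beta(x)\le\sup_y\mathbf E_y\tau<\infty.\tag{5.4}$$

Take open sets $D_k\uparrow D$ that are relatively compact in $D$, and let

$$O_k:=\{x\in D_k:\beta(x)>1/k,\ |w(x)|<k\}.$$

By (5.4), $\mathbf E_x[K_{\tau_{O_k}}]$ is bounded in $x$. The Green function of $D$ with a fixed pole is bounded below on $D_k$, so (5.4) also gives (a) for $O_k$.

The process $w(X)$ is bounded up to $\tau_{O_k}$. By optional stopping,

$$w(x)=\mathbf E_x\big[w(X_{\tau_{O_k}})-V_{\tau_{O_k}}\big]\qquad\text{q.e. on }O_k.$$

Separating positive and negative parts, we see that each coordinate of $w$ is a difference $h^+-h^-$ of bounded excessive functions of $X$ killed at $\tau_{O_k}$. The excessive function $e_k(x):=\mathbf E_x\tau_{O_k}$ belongs to $W_0^{1,2}(O_k)$. An excessive function dominated by an excessive element of a Dirichlet space lies in that space ([11], Lemma 2.3.2). Hence $h^\pm\wedge je_k\in W_0^{1,2}(O_k)$ for all $j$. For large $j$, these functions equal $h^\pm$ on $O_k':=O_k\cap\{e_k>1/k\}$. The sets $O_k'$ thus form an exhaustion satisfying (a) and (b).

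Let $O$ be one of these sets. Up to $\tau_O$, the process $N^{w_O}$ is a continuous semimartingale. Because it has zero energy, its quadratic variation vanishes $\mathbf P_m$-a.e., so it has finite variation there. Now compare (5.2) with the martingale $Rw(X)$. The integral in (5.2) is a continuous local martingale of finite variation, and so it vanishes. Since $R$ is invertible, (5.1) holds for a.e. $x$. This proves (i).

For uniqueness, let $\widetilde u$ satisfy (i)–(iii), with an exhaustion $\{O_k\}$. By (5.1), (5.2) and (4.1), the process $Z\widetilde u(X)$ stopped at $\tau_{O_k}$ is a local martingale. For every stopping time $T<\tau$, property (iii), applied to the row vector $\xi Z_T$, gives

$$|\xi Z_T\,\widetilde u(X_T)|\le c\,\mathbf E_x\big[|\xi Z_\tau|\mid\mathcal F_T\big].$$

The variables $Z_T\widetilde u(X_T)$ are therefore uniformly integrable when $\Gamma(x)<\infty$. Hence, for q.e. $x$,

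$$\widetilde u(x)=\lim_{k\to\infty}\mathbf E_x\big[Z_{\tau_{O_k}}\widetilde u(X_{\tau_{O_k}})\big]=\mathbf E_x[Z_\tau f(X_\tau)],$$

where the last equality uses (ii). $\square$

REMARK 5.2. For $\ell=1$, condition (iii) reads $|u|\le c\,\Gamma$. Under the assumptions of [3], a finite gauge $\Gamma$ lies between two positive constants, and (iii) just says that $u$ is bounded. For a general $Z$, neither $\Gamma$ nor $u$ need be bounded or continuous. For example, let $v$ be any quasi-continuous function that vanishes near $\partial D$, and let $Z_t=e^{v(X_0)-v(X_t)}$. Then $\Gamma=e^v$.
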